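\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ls}{\operatorname{LS}(\K)}

\title{Axiomatizing AECs by games of length $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class (AEC), $\lambda=\ls$ and $\chi=\lambda+I_2(\lambda,\K)$.
\begin{enumerate}
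\item We give a short proof of Leung's theorem that $K$ is axiomatizable in $L_{\chi^+,\lambda^+}$ with a game quantifier. The answers of any winning strategy already form a directed system, so none has to be constructed. The proof also shortens the game from $\omega\cdot\omega$ rounds to $\omega$.
\item A ranked form of the argument axiomatizes $K$ in $L_{(2^\lambda)^+,\lambda^+}$ without a game quantifier.
\item For $\mu$-AECs, the game is shortened from $\mu\cdot\mu$ rounds to $\mu$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shelah's presentation theorem \cite{sh88} describes an abstract elementary class $\K$ in an expanded language. Shelah and Villaveces \cite[Theorem 2.1]{sv} gave a description in the original language $L$, by a sentence of $L_{\beth_2(\lambda)^{+3},\lambda^+}$ where $\lambda=\ls$. Leung \cite[Main Theorem 3.7]{leung} obtained much shorter conjunctions and disjunctions by using a game quantifier, as Kueker \cite{kue} had done for $\lambda=\aleph_0$. Leung's sentence lies in $L_{\chi^+,\lambda^+}(\omega\cdot\omega)$. Here $\omega\cdot\omega$ is the length of the game, $\chi=\lambda+I_2(\lambda,\K)$, and $I_2(\lambda,\K)$ counts the pairs $A\leq_{\K}B$ of models of size $\lambda$ up to isomorphism.

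In Main Theorem \ref{main} we reprove Leung's theorem, with the same cardinals, no extra hypothesis, and a game of length $\omega$. In this game Player I names subsets of size at most $\lambda$ of a structure $M$, and Player II must cover them by a $\leq_{\K}$-chain of models of size $\lambda$. The problem is to get $M\in K$ from a winning strategy for II. We consider the set of \emph{all} models that the strategy ever plays. On this set inclusion coincides with $\leq_{\K}$, so it is a directed system with union $M$. Sections \ref{secrank} and \ref{secmu} give further uses of the argument and are not needed for the main theorem.

\begin{center}
\underline{Known results}\\[6pt]
\begin{tabular}{|l|l|l|}
\hline
Class & Logic & Source\\ \hline
AEC & $L_{\chi^+,\lambda^+}(\omega\cdot\omega)$ & \cite[Main Theorem 3.7]{leung}\\ \hline
AEC & $L_{\beth_2(\lambda)^{+3},\lambda^+}$ & \cite[Theorem 2.1]{sv}\\ \hline
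$\mu$-AEC & $L_{\chi^+,\lambda^+}(\mu\cdot\mu)$ & \cite[Proposition 5.2]{leung}\\ \hline
\end{tabular}
\end{center}

\begin{center}
\underline{Results proved here}\\[6pt]
\begin{tabular}{|l|l|l|}
\hline
Class & Logic & Location\\ \hline
AEC & $L_{\chi^+,\lambda^+}(\omega)$ & Main Theorem \ref{main}\\ \hline
AEC & $L_{(2^\lambda)^+,\lambda^+}$ & Theorem \ref{nogame}\\ \hline
$\mu$-AEC & $L_{\chi^+,\lambda^+}(\mu)$ & Theorem \ref{muthm}\\ \hline
\end{tabular}
\end{center}

\medskip
Our proof is related to the earlier ones as follows.
\begin{enumerate}
\item The game and the coding of pairs by their diagrams are Leung's. His proof builds a directed system by recursion on the finite tuples of $M$. It keeps a play for each element of $M$, records which play produced each model, merges two models by interleaving two plays for $\omega$ more rounds, and reconciles the different decompositions of a tuple. The merged models must be merged again, which accounts for the length $\omega\cdot\omega$. We need neither this recursion nor its bookkeeping.
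\item Lemma \ref{zigzag}, which applies coherence to two chains with a common union, is the closing step of the main argument for \cite[Theorem 2.1]{sv}. The plan of finding a cofinal family on which $\subseteq$ and $\leq_{\K}$ agree also comes from that proof. There the two chains are extracted from trees of models by a partition theorem of Komj\'ath and Shelah \cite{ks}. Our observation is that the answers of a strategy in Leung's game form such a family and supply the two chains directly.
\item Section \ref{secrank} uses a version of the formulas of \cite{sv}, with a rank on pairs in place of the partition theorem. We recall that Villaveces has announced the bound $(2^\lambda)^+$ in lectures, as joint work with Shelah. We know of no written proof to cite, and we claim no priority for that bound.
\end{enumerate}
No result of \cite{leung} or \cite{sv} is used in our proofs. Beyond the axioms of an AEC we need only the standard closure under directed unions, whose proof we include.

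\section{Preliminaries}

Structures are nonempty. The universe of $M$ is $|M|$, and for structures $A\subseteq M$ means that $A$ is a substructure of $M$. A tuple $a$ from $M$ \emph{enumerates} $A$ if $A\subseteq M$ and $|A|$ is the range of $a$; repetitions are allowed. The logic $L_{\chi^+,\lambda^+}$ has conjunctions and disjunctions of size at most $\chi$, and quantifiers over tuples of at most $\lambda$ variables.

\begin{definition}\label{aec}
An \emph{AEC} $\K=\langle K,\leq\rangle$ in a finitary language $L$ is a class $K$ of $L$-structures with a partial order $\leq$ (also written $\leq_{\K}$), subject to the following.
\begin{enumerate}
\item $A\leq B$ implies $A\subseteq B$.
\item Isomorphism: if $B\in K$ and $f:B\cong B'$, then $B'\in K$, and $A\leq B$ implies $f[A]\leq B'$.
\item Coherence: if $A\subseteq B$, $A\leq C$ and $B\leq C$, then $A\leq B$.
\item L\"owenheim--Skolem: for some infinite $\lambda\geq|L|$, every subset $X$ of any $M\in K$ is contained in some $A\leq M$ of size at most $\lambda+|X|$. The least such $\lambda$ is $\ls$.
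\item Chains: the union of a nonempty well-ordered $\leq$-chain is in $K$ and is the least $\leq$-upper bound of the chain.
\end{enumerate}
The class of models in $K$ of size $\lambda$ is $K_\lambda$. As in \cite{leung} and \cite{sv}, models of size less than $\ls$ are discarded throughout.
\end{definition}

A \emph{directed system} is a nonempty set $F\subseteq K$ in which any two members have a common $\leq$-upper bound.

\begin{fact}[{\cite[1.6]{sh88}}]\label{dir}
The union of a directed system $F$ is in $K$ and is the least $\leq$-upper bound of $F$.
\end{fact}

\begin{proof}
Use induction on $\kappa=|F|$. A countable $F$ has a cofinal $\leq$-increasing sequence, to which the chain axiom applies. If $\kappa$ is uncountable, enumerate $F$ in type $\kappa$ and close the nonempty proper initial segments under a function that picks upper bounds of pairs. This writes $F$ as an increasing union of directed systems $F_\alpha$ ($\alpha<\kappa$) of size less than $\kappa$. By induction $\bigcup F_\alpha$ is the least upper bound of $F_\alpha$ in $K$. These unions therefore form a $\leq$-chain with the same upper bounds as $F$, and the chain axiom applies again.
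\end{proof}

\begin{definition}
Let $\delta<\lambda^+$. The logic $L_{\chi^+,\lambda^+}(\delta)$ is obtained from $L_{\chi^+,\lambda^+}$ by also allowing formulas $(\forall x_\alpha\exists y_\alpha)_{\alpha<\delta}\,\phi$, where $x_\alpha,y_\alpha$ are tuples of at most $\lambda$ variables. To evaluate such a formula in $M$, two players take turns for $\delta$ rounds. In round $\alpha$, Player I assigns values in $M$ to $x_\alpha$, and then Player II assigns values to $y_\alpha$. The formula holds if II has a strategy, depending on all earlier moves, which always makes $\phi$ true.
\end{definition}

\section{Encoding an AEC in $\omega$ rounds}\label{secmain}

Throughout Sections \ref{secmain} and \ref{secrank}, $\K$ is an AEC in $L$ and $\lambda=\ls$. All tuples have length $\lambda$.

\begin{definition}
\begin{enumerate}
\item Two pairs $A\subseteq B$ and $A'\subseteq B'$ are \emph{isomorphic} if some isomorphism $B\cong B'$ maps $A$ onto $A'$. Let $I_2(\lambda,\K)$ be the number of isomorphism types of pairs $A\leq B$ in $K_\lambda$, and put $\chi=\lambda+I_2(\lambda,\K)$.
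\item For tuples of variables, $x\subseteq y$ is the formula $\bigwedge_{i<\lambda}\bigvee_{k<\lambda}x(i)=y(k)$, and $x\approx y$ is $x\subseteq y\wedge y\subseteq x$.
\end{enumerate}
\end{definition}

We first express $\leq$ on $K_\lambda$, by the coding of \cite[Observation 3.5]{leung}.

\begin{obs}\label{theta}
There is a formula $\theta(x,y)$ of $L_{\chi^+,\lambda^+}$ such that, in any $L$-structure $M$, $\theta[a,b]$ holds iff $a,b$ enumerate models $A,B\in K_\lambda$ with $A\leq B$.
\end{obs}

\begin{proof}
Choose a pair $A_j\leq B_j$ of each isomorphism type $j<I_2(\lambda,\K)$, with enumerations $a_j,b_j$. Let $\psi_j(u,v)$ be the conjunction of the $\lambda$ many atomic and negated atomic formulas true of $(a_j,b_j)$ in $B_j$. Then $M\vDash\psi_j[c,d]$ iff some embedding of $B_j$ into $M$ sends $(a_j,b_j)$ to $(c,d)$. By the isomorphism axiom we may take
\[
\theta(x,y):=\exists u\,\exists v\Big(u\approx x\wedge v\approx y\wedge\bigvee_{j<I_2(\lambda,\K)}\psi_j(u,v)\Big).\qedhere
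\]
\end{proof}

\begin{lemma}\label{zigzag}
If $A_0\subseteq A_1\subseteq A_2\subseteq\cdots$ are in $K$ and $A_n\leq A_{n+2}$ for all $n<\omega$, then $A_0\leq A_1$.
\end{lemma}

\begin{proof}
The even terms and the odd terms form two $\leq$-chains with the same union $U$. Hence $A_0\leq U$ and $A_1\leq U$, and coherence gives $A_0\leq A_1$.
\end{proof}

\begin{mainthm}\label{main}
An $L$-structure belongs to $K$ iff it satisfies the $L_{\chi^+,\lambda^+}(\omega)$ sentence
\[
\sigma:=(\forall x_n\exists y_n)_{n<\omega}\ \bigwedge_{n<\omega}\big(x_n\subseteq y_n\wedge\theta(y_n,y_{n+1})\big).
\]
In particular, adding idle rounds gives an axiomatization of $K$ in $L_{\chi^+,\lambda^+}(\omega\cdot\omega)$.
\end{mainthm}

\begin{proof}
Let $M\in K$. In round $n$, Player II uses the L\"owenheim--Skolem axiom to enumerate some $B_n\leq M$ of size $\lambda$ which contains all moves made so far. Coherence gives $B_n\leq B_{n+1}$, so II wins.

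Conversely, let $M\vDash\sigma$ and fix a winning strategy for II. Let $F\subseteq K_\lambda$ be the set of all substructures of $M$ that II enumerates at some round of some play following this strategy. For every $X\subseteq|M|$ of size at most $\lambda$:
\begin{itemize}
\item[(a)] some $B\in F$ contains $X$;
\item[(b)] for each $A\in F$, some $B\in F$ contains $X$ and satisfies $A\leq B$.
\end{itemize}
For (a), let Player I open with a tuple covering $X$. For (b), repeat a play up to the point where II enumerates $A$, and let Player I cover $X$ in the next round. In both cases finish the play according to the strategy. Since II wins, the answer to $X$ enumerates the required $B$.

Suppose $A_0\subseteq A_1$ are in $F$. By (b), choose successively $A_{n+2}\in F$ with $A_{n+1}\subseteq A_{n+2}$ and $A_n\leq A_{n+2}$. Lemma \ref{zigzag} gives $A_0\leq A_1$. Thus $\subseteq$ and $\leq$ agree on $F$. By (a), $F$ is then a directed system with union $M$, and $M\in K$ by Fact \ref{dir}.
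\end{proof}

This completes the proof of Leung's theorem. We can also recover the particular sentence that he uses.

\begin{corollary}\label{long}
For each ordinal $\delta$ with $\omega\leq\delta<\lambda^+$, the class $K$ is axiomatized by
\[
\sigma^\delta:=(\forall x_\alpha\exists y_\alpha)_{\alpha<\delta}\Big(\bigwedge_{\alpha<\delta}x_\alpha\subseteq y_\alpha\ \wedge\bigwedge_{\beta<\alpha<\delta}\theta(y_\beta,y_\alpha)\Big).
\]
\end{corollary}

\begin{proof}
If $M\in K$, the strategy in the first paragraph of the last proof works for $\delta$ rounds, because at most $\lambda$ elements have been played at any stage. If $M\vDash\sigma^\delta$, the first $\omega$ rounds of a winning strategy witness $M\vDash\sigma$.
\end{proof}

\begin{remark}
The sentence in \cite[Main Theorem 3.7]{leung} is $\sigma^{\omega\cdot\omega}$ with added clauses saying that each $y_\alpha$ enumerates a member of $K_\lambda$. These clauses follow from $\theta(y_\alpha,y_{\alpha+1})$, so the two sentences are equivalent.
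\end{remark}

The encoding of $\leq$ in \cite[Section 3]{leung} can be shortened in the same way. Put
\[
\sigma_\leq(z):=(\forall x_n\exists y_n)_{n<\omega}\Big(\theta(z,y_0)\wedge\bigwedge_{n<\omega}\big(x_n\subseteq y_n\wedge\theta(y_n,y_{n+1})\big)\Big).
\]

\begin{proposition}
Let $M\subseteq N$ be in $K$.
\begin{enumerate}
\item $M\vDash\sigma_\leq[a]$ iff $a$ enumerates some $A\in K_\lambda$ with $A\leq M$.
\item $M\leq N$ iff every tuple satisfying $\sigma_\leq$ in $M$ also satisfies it in $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $a$ enumerates $A\leq M$, Player II plays as before and includes $A$ in $B_0$. Then $A\leq B_0$ by coherence. Conversely, a strategy that wins for $\sigma_\leq[a]$ also wins for $\sigma$, so its answers form a directed system with union $M$. Let $B$ be any first answer. Then $a$ enumerates some $A\leq B$, and $B\leq M$ by Fact \ref{dir}.

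(2) By (1), the condition says that $A\leq M$ implies $A\leq N$ for all $A\in K_\lambda$. This follows from $M\leq N$ by transitivity. For the converse, the models $A\leq M$ of size $\lambda$ form a directed system with union $M$, by L\"owenheim--Skolem and coherence. As $N$ is an upper bound of this system, Fact \ref{dir} gives $M\leq N$.
\end{proof}

\section{A variation on the Shelah--Villaveces theorem}\label{secrank}

By Lemma \ref{zigzag}, if $A_0\subseteq A_1$ and $A_0\not\leq A_1$, then every attempt to build the rest of the sequence stops after finitely many steps. This gives such pairs an ordinal rank, and a bound on the ranks lets us dispense with the game.

\begin{definition}
Write $[A,B]$ for the isomorphism type of a pair $A\subseteq B$ with $A,B\in K_\lambda$.
\begin{enumerate}
\item Let $\nu$ be $\lambda$ plus the number of such types. Each type has a representative with $|B|=\lambda$ as its universe, so $\chi\leq\nu\leq2^\lambda$.
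\item Let $P$ be the set of types $[A,B]$ with $A\not\leq B$.
\item For $p,q\in P$, write $q\lhd p$ if there are $A\subseteq B\subseteq C$ in $K_\lambda$ with $A\leq C$, $p=[A,B]$ and $q=[B,C]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{wf}
The relation $\lhd$ is well-founded.
\end{lemma}

\begin{proof}
If $q\lhd p$, then by the isomorphism axiom every representative $(A,B)$ of $p$ extends to a witnessing triple $(A,B,C)$. So from a sequence with $p_{n+1}\lhd p_n$ for all $n$ we obtain $A_0\subseteq A_1\subseteq\cdots$ with $[A_n,A_{n+1}]=p_n$ and $A_n\leq A_{n+2}$. Lemma \ref{zigzag} gives $A_0\leq A_1$, contrary to $p_0\in P$.
\end{proof}

\begin{theorem}\label{nogame}
$K$ is axiomatized by a sentence of $L_{\nu^+,\lambda^+}$, and hence by one of $L_{(2^\lambda)^+,\lambda^+}$.
\end{theorem}

\begin{proof}
By Lemma \ref{wf} we can define $r(p)=\sup\{r(q)+1:q\lhd p\}$ for $p\in P$. The range of this rank function is an ordinal $\eta$, and $\eta<\nu^+$ since $|P|\leq\nu$. Define, by recursion on $\gamma\leq\eta$ and renaming bound variables as needed,
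\[
\rho_\gamma(x):=\theta(x,x)\wedge\bigwedge_{\beta<\gamma}\forall z\,\exists y\,\big(z\subseteq y\wedge\theta(x,y)\wedge\rho_\beta(y)\big).
\]
We show that $K$ is axiomatized by the $L_{\nu^+,\lambda^+}$ sentence
\[
\tau:=\forall z\,\exists y\,\big(z\subseteq y\wedge\rho_\eta(y)\big).
\]
Fix an $L$-structure $M$. The truth of $\rho_\gamma[a]$ in $M$ depends only on the range of $a$. Let $F_\gamma\subseteq K_\lambda$ be the set of substructures of $M$ enumerated by tuples satisfying $\rho_\gamma$. These sets decrease as $\gamma$ increases.

Suppose $M\in K$. For $A\leq M$ in $K_\lambda$ and $X\subseteq|M|$ of size at most $\lambda$, L\"owenheim--Skolem and coherence give $B\in K_\lambda$ containing $X$ with $A\leq B\leq M$. So, by induction on $\gamma$, every $A\leq M$ in $K_\lambda$ belongs to $F_\gamma$. Hence $M\vDash\tau$.

Suppose $M\vDash\tau$. We claim that no pair whose type $p$ is in $P$ has both members in $F_{r(p)+1}$. Otherwise take such a pair $A\subseteq B$ with $r(p)$ least. Since $A\in F_{r(p)+1}$, there is $C\in F_{r(p)}$ with $A\leq C$ and $B\subseteq C$. Since $A\not\leq B$, coherence gives $B\not\leq C$. Thus $q=[B,C]$ is in $P$ and $q\lhd p$. Then $r(q)+1\leq r(p)$, so $B,C\in F_{r(q)+1}$, contradicting minimality.

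As $r(p)+1\leq\eta$ for all $p\in P$, the claim shows that $\subseteq$ and $\leq$ agree on $F_\eta$. By $\tau$, the set $F_\eta$ is then a directed system with union $M$, and $M\in K$ by Fact \ref{dir}.
\end{proof}

When $\nu=\chi$, for instance when $I_2(\lambda,\K)=2^\lambda$, the game quantifier in Main Theorem \ref{main} can therefore be removed at no cost. In general $\nu$ also counts the pairs in $P$, and we leave the following open.

\begin{ques}
Is every AEC axiomatizable in $L_{\chi^+,\lambda^+}$ without a game quantifier?
\end{ques}

\section{Extension to $\mu$-AECs}\label{secmu}

\begin{definition}[\cite{muaec}]
Let $\mu$ be regular and let $L$ be a $(<\mu)$-ary language. A set $F\subseteq K$ is \emph{$\mu$-directed} if each of its subsets of size less than $\mu$ has a $\leq$-upper bound in $F$. A \emph{$\mu$-AEC} satisfies (1)--(3) of Definition \ref{aec} and the following.
\begin{itemize}
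\item[($4'$)] For some $\lambda=\lambda^{<\mu}\geq|L|+\mu$, every subset $X$ of any $M\in K$ is contained in some $A\leq M$ of size at most $\lambda+|X|^{<\mu}$. The least such $\lambda$ is $\ls$.
\item[($5'$)] The union of a $\mu$-directed set $F\subseteq K$ is in $K$ and is the least $\leq$-upper bound of $F$.
\end{itemize}
\end{definition}

Again we put $\lambda=\ls$ and $\chi=\lambda+I_2(\lambda,\K)$, and discard models of size less than $\lambda$. Since $\lambda^{<\mu}=\lambda$, there are still only $\lambda$ atomic formulas in $\lambda$ variables, so Observation \ref{theta} holds unchanged. The two interleaved chains must now have length $\mu$.

\begin{theorem}\label{muthm}
A $\mu$-AEC $\K$ is axiomatized by the $L_{\chi^+,\lambda^+}(\mu)$ sentence $\sigma^\mu$, defined as in Corollary \ref{long}.
\end{theorem}

\begin{proof}
If $M\in K$, then in each round II enumerates some $B\leq M$ of size $\lambda$ containing all moves made so far. This is possible by ($4'$) and wins by coherence.

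Let $M\vDash\sigma^\mu$. Fix a winning strategy, and let $F$ be the set of all models enumerated by II in plays that follow it. Suppose $A_0\subseteq B_0$ are in $F$. Take two partial plays following the strategy, one ending with the answer $A_0$ in round $\alpha$ and the other with the answer $B_0$ in round $\beta$. Continue them together by recursion on $0<i<\mu$. In round $\alpha+i$ of the first and round $\beta+i$ of the second, Player I lists $\bigcup_{j<i}(|A_j|\cup|B_j|)$, and the strategy answers with $A_i$ and $B_i$ respectively.

Since $\alpha+\mu=\beta+\mu=\mu$, this produces two complete plays, both won by II. Hence $\langle A_i:i<\mu\rangle$ and $\langle B_i:i<\mu\rangle$ are $\leq$-chains with the same union $U$. They are $\mu$-directed because $\mu$ is regular. So $A_0\leq U$ and $B_0\leq U$ by ($5'$), and $A_0\leq B_0$ by coherence.

Thus $\subseteq$ and $\leq$ agree on $F$. Every subset of $M$ of size at most $\lambda$ is contained in a first answer of II, and $\mu\leq\lambda$. Therefore $F$ is $\mu$-directed with union $M$, and $M\in K$ by ($5'$).
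\end{proof}

\end{document}
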